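# Strong-to-Weak Symmetry Breaking at Finite Time: From Local Equilibrium to Long-Range Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and replica field theory indicate that charge-conserving open dynamics can break a strong $U(1)$ symmetry to a weak one at finite time. We prove this for the decohered spin-1/2 model of Hauser et al., started from any periodic configuration that is neither empty nor full. The Rényi-1 correlator decays exponentially at short times. After a finite time it has long-range order in three or more dimensions, and it lies between two power laws in two dimensions. In one dimension its decay length is linear in time up to logarithms. The proof uses entropy production to construct local operators that move one charge by rearranging worldlines, and then joins these operators over arbitrary distances. In two dimensions, joining them requires a multiscale vortex decoder.

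## I. Introduction

A mixed state of definite total charge shows strong-to-weak spontaneous symmetry breaking (SW-SSB) if moving one charge across the system cannot be reliably detected [2]. Unlike ordinary correlations, this order is not confined to a light cone, so local dynamics might create it in finite time.

Hauser et al. [1] argued that $U(1)$-symmetric dynamics does so for $d\ge2$, and that in $d=1$ the associated length grows linearly in time. Their evidence was numerics for a spin-1/2 Lindbladian and spin-wave and replica theory for rotors. Their two-dimensional Rényi-1 data did not resolve a power law. Further support comes from simulations and effective theories of conditional mutual information [3] and of a related decoding problem [4].

The rigorous results we know of do not establish the ordered phase of this model. Ma, Sarma and Xu [5] proved Mermin–Wagner *upper* bounds for $d\le2$. Sarma [6] bounded the Rényi-1 correlator of a dephased state from below by the ordinary correlator of its parent state, which vanishes for our initial states. Peres and Sly [7] proved an analogous transition in $d\ge3$ for *independently* displaced particles.

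Here we prove that the ordered phase exists in the interacting spin-1/2 model in every $d\ge2$. Table I summarizes the results.

| Dim. | Prediction of Ref. [1] | Proved here | Section |
|---|---|---|---|
| $1$ | decay length $\propto t$ | between $t/(\log t)^K$ and $32t$ | III D |
| $\ge3$ | long-range order at finite time | long-range order, approaching $\nu(1-\nu)$ at filling $\nu$ | III E |
| $2$ | algebraic order at finite time | algebraic order, exponent between $c/t$ and $t^{-1/2+o(1)}$ | III F |

*Table I. Late-time behavior of the Rényi-1 correlator in the spin-1/2 model.*

Several of our tools are borrowed. We use entropy production as in the theory of hydrodynamic limits [8], a local version of Uhlmann's construction [9], and a cluster expansion [10]. For $d\ge3$ we adapt to noncommuting operators the method of unpredictable paths [11], used in Refs. [7, 12]. The planar argument is inspired by the multiscale analysis of Fröhlich and Spencer [13]. Its majority vote over annuli also appears in Ref. [5], where it gives the opposite bound.

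Section II sets up the worldline picture, and Sec. III proves the main theorem. Section IV gives a short argument for the rotor model, and Sec. V lists what remains open. Two lemmas are proved in the appendices.

## II. Diagnostics and the worldline picture

### A. Observables

We place spins on a $d$-dimensional torus of side $L$, with unit-rate jump operators $S_i^+S_j^-$ on all oriented bonds. Diagonal states stay diagonal and follow the symmetric exclusion process [1]. We write $\eta_x\in\{0,1\}$ for occupations and $P_t$ for their law. For diagonal states the Rényi-1 correlator equals the (root) fidelity correlator:

$$C^{(1)}(x,y;t)=\sum_{\eta:\ \eta_x=1,\ \eta_y=0}\sqrt{P_t(\eta)P_t(\eta^{xy})}. \tag{1}$$

Here $\eta^{xy}$ is $\eta$ with sites $x$ and $y$ exchanged.

The initial configuration is periodic with filling $\nu\in(0,1)$, and $L$ is a multiple of its period. The Néel state of Ref. [1] is one example. Distances use the sup norm. The constants $K,c>0$ depend only on $d$ and the initial pattern, and may change from line to line.

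### B. Worldlines and hidden marks

Each bond carries a rate-one Poisson process of *marks*, at which its two sites exchange contents. Following one content, particle or hole, gives a *worldline*. Each worldline is a simple random walk, so it strays a distance $R$ within time $s$ with probability at most $Ke^{-c\min(R^2/s,R)}$.

The mean density is periodic, and occupations are negatively correlated [14]. Hence the charge of a cube $B$ whose side is a multiple of the period obeys

$$\mathbb E N_B=\nu|B|,\qquad \operatorname{Var}N_B\le|B|. \tag{2}$$

The marks in $[t,t+s]$ apply an independent random permutation, and (1) is concave in $P_t$. This gives a form of the stability theorem of Ref. [2]:

$$C^{(1)}(x,y;t+s)\ge\mathbb E\,C^{(1)}(x',y';t), \tag{3}$$

where $x',y'$ are the positions at time $t$ of the worldlines ending at $x,y$.

We will *hide* the marks in a space-time region and *reveal* all others. A bond counts as inside a region when both its ends are. Let $\mu$ be the law of $\eta$ given the revealed marks, and define

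$$D_{xy}=\mathbb E\sum_\eta\Big(\sqrt{\mu(\eta)}-\sqrt{\mu(\eta^{xy})}\Big)^2. \tag{4}$$

By concavity, hiding more marks can only decrease $D_{xy}$. The exchange of $x$ and $y$ is a product of bond exchanges along a path, each used at most twice. Therefore $\sqrt{D_{xy}}\le2\sum_{e\in\text{path}}\sqrt{D_e}$. Using coordinate-by-coordinate paths in a cube $B$ of side $b$, Cauchy–Schwarz gives

$$\sum_{x,y\in B}D_{xy}\le Kb^{d+2}\sum_{e\subset B}D_e. \tag{5}$$

## III. Decohered spin-1/2 model

**Theorem 1.** Let $r=|x-y|\ge1$ and $C^{(1)}=C^{(1)}(x,y;t)$.

- **(a)** If $t\le(8d)^{-2}$, then $C^{(1)}\le2^{(1-r)/2}$.

There are $t_0,K<\infty$ such that the following hold for $t\ge t_0$ and $L\ge K(r+t)$, with $c_t>0$ independent of $r$ and $L$.

- **(b)** In $d=1$: $\;c_t\,e^{-r(\log t)^K/t}\le C^{(1)}\le e^{-r/(32t)}$.
- **(c)** In $d=2$: $\;c_t\,r^{-\omega(t)}\le C^{(1)}\le r^{-1/(Kt)}$, where $\omega(t)\le t^{-1/2+o(1)}$ as $t\to\infty$.
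- **(d)** In $d\ge3$: $\;C^{(1)}\ge\nu(1-\nu)-(\log t)^K\,t^{-d/4}$.

Call a time *ordered* if $\liminf_{L\to\infty}C^{(1)}$ is bounded below by a positive constant ($d\ge3$) or by a power law ($d=2$). By (3), every time after an ordered time is ordered. Thus in each $d\ge2$ there is a single $t_c\in(0,\infty)$ with order for $t>t_c$ and none for $t<t_c$.

### A. Upper bounds

The upper bounds follow from known methods.

*Short times.* We use a matching argument as in Ref. [15]. Let $W(\eta)$ be the least $\ell^1$ norm of an integer flow carrying the initial configuration to $\eta$. Let $\mathcal E$ be the event that every self-avoiding path from $x$ to $y$ has fewer than half of its bonds marked. Then

$$\mathbb P(\mathcal E^c)\le\sum_{n\ge r}(2d)^n2^nt^{n/2}\le2^{1-r}.$$

Suppose $\mathcal E$ holds and $\eta_x\ne\eta_y$. Let $I$ be the true integrated current and $I'$ an optimal flow for $\eta^{xy}$. There is an oriented self-avoiding path between $x$ and $y$ on which $I'-I\ge1$. Subtracting this path from $I'$ gives a flow for $\eta$. The subtraction lowers $|I'|$ by one on each unmarked bond and raises it by at most one on each marked bond. Hence $W(\eta)<W(\eta^{xy})$.

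Each pair $\{\eta,\eta^{xy}\}$ in (1) therefore has a member that occurs only on $\mathcal E^c$. Cauchy–Schwarz gives $C^{(1)}\le\mathbb P(\mathcal E^c)^{1/2}$, which is (a).

*Low dimensions.* The mechanism is that of Ref. [5]. Take $f$ with $f(x)=1$ and $f(y)=0$, and let $f_s$ be its evolution under the lattice heat equation. The martingale $f_{t-s}\cdot\eta_s$ jumps by at most $|\nabla_ef_{t-s}|$ at marks on $e$. Heat flow increases neither $\|\nabla f\|_2$ nor $\|\nabla f\|_\infty$. For $\lambda\|\nabla f\|_\infty\le1$, Cauchy–Schwarz and the exponential martingale give

$$C^{(1)}\le e^{-\lambda/2}\big(\mathbb Ee^{\lambda f\cdot\eta_t}\,\mathbb Ee^{-\lambda f\cdot\eta_t}\big)^{1/2}\le e^{-\lambda/2+\lambda^2t\|\nabla f\|_2^2}.$$

In $d=1$ take $f=(1-|\cdot-x|/r)_+$ and $\lambda=r/(8t)$. In $d=2$ take $f=(1-\log(1+|\cdot-x|)/\log(1+r))_+$ and $\lambda=c\log(1+r)/t$. This proves the upper bounds in (b) and (c).

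### B. Local equilibrium with the exterior revealed

Set $T=t/(2d\log_2t)$ and $J=\lceil d\log_2T\rceil$, so that $JT\le t-1$ for large $t$. The symbol $\tilde O$ suppresses powers of $\log T$, and *negligible* means smaller than every power of $1/T$. Choose

$$b\simeq\sqrt T/\log T,\qquad w\simeq\sqrt T\log^2T,\qquad \ell=Jw,$$

with $b$ a multiple of the period and $w$ a multiple of $b$. A worldline strays a distance $w$ within time $JT$ with negligible probability.

Define blocks $B_z=\ell z+[0,\ell)^d$, each with $k=\ell^d$ sites. For a fixed $z$, let $Q_j$ be $B_z$ enlarged by $2\ell-jw$ on every side. The smallest cube $Q_J$ still contains all blocks adjacent to $B_z$. Let $Q^+$ be $B_z$ enlarged by $3\ell$.

**Proposition 2.** There is a time $t_*\le JT$, independent of $z$, at which hiding only the marks inside $Q_0$ gives

$$\sum_{e\subset Q_J}D_e=\tilde O(1/T).$$

*Proof.* Known spins flow in through the boundary of the hidden region. To control them, we shrink that region in stages. We construct times $0=s_0\le\dots\le s_J$ and hide the marks inside $Q_j$ during $(s_{j-1},s_j]$. Let $\pi$ be the product Bernoulli($\nu$) measure. Define the entropy deficit at time $s_j$ by

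$$\Delta_j=\mathbb E[-\log\pi(\eta_{Q_j})]-H(\eta_{Q_j}\mid\eta_{Q_j^c},\text{ revealed marks}).$$

Initially $\Delta_0\le K\ell^d\le T^d$.

*A small deficit gives small $D_e$.* Starting at $s_{j-1}$, hide $Q_j$ for a duration $T$. Let $S(s)$ be the entropy of $\eta_s$ given the revealed marks. Revealed marks only permute configurations. The inequality $(a-a')\log(a/a')\ge4(\sqrt a-\sqrt{a'})^2$ therefore gives $\dot S\ge2\sum_{e\subset Q_j}D_e$.

Let $U$ consist of $Q_{j-1}$ and all sites whose worldlines, started at $s_{j-1}$, enter $Q_j$ within time $T$. The revealed marks after $s_{j-1}$ determine $U$, and $\mathbb E|U\setminus Q_{j-1}|$ is negligible. Contents outside $U$ move to known sites. The remaining $|U|$ sites finally hold the charge that $U$ held at $s_{j-1}$. By Gibbs' inequality, their entropy is at most $\mathbb E[-\log\pi(\eta_U)]$ evaluated at $s_{j-1}$. Hence

$$S(s_{j-1}+T)-S(s_{j-1})\le\Delta_{j-1}+1.$$

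We can thus choose $s_j\in[s_{j-1},s_{j-1}+T]$ at which

$$\sum_{e\subset Q_j}D_e\le(\Delta_{j-1}+1)/T. \tag{6}$$

*Small $D_e$ gives a small deficit.* Tile $Q_j$ by cubes of side $b$. The deficit $\Delta_j$ is a conditional relative entropy with respect to $\pi$. It splits into a part for the charges of the cubes and a part for their arrangements given the charges.

For $n=b^d$ sites, minus the logarithm of the binomial probability of charge $N$ is at most $\log(n+1)+(N-\nu n)^2/[n\nu(1-\nu)]$. By (2), the first part is at most $K(\ell/b)^d\log b$.

Conditioning reduces entropy. The second part is therefore at most the sum over cubes of the relative entropy of one cube's arrangement, given its charge and everything outside it. We apply the log-Sobolev inequality for random transpositions [16]. For any law $p$ on configurations of $n$ sites with fixed charge, it states that

$$D_{\rm KL}(p\,\|\,\text{uniform})\le\frac{K\log n}{n}\sum_{x,y}\sum_\eta\big(\sqrt{p(\eta)}-\sqrt{p(\eta^{xy})}\big)^2.$$

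Averaging over the conditioning and using (5) and (6),

$$\Delta_j\le K(\ell/b)^d\log b+Kb^2\log b\sum_{e\subset Q_j}D_e\le\tilde O(1)+\tfrac12\Delta_{j-1}.$$

Thus $\Delta_{J-1}=\tilde O(1)$. Take $t_*=s_J$ in (6), and then hide the remaining marks inside $Q_0$. Periodicity makes $t_*$ independent of $z$. ∎

### C. Local transport operators

We work at time $t_*$, with a finite box of blocks whose cubes $Q^+$ fit inside the torus.

Give every site an independent uniform *key* in $[0,1]$. Let $\sigma_z$ list the sites of $B_z$, occupied sites first, with each group sorted by key. The occupied sites are then the first $N_z$ entries of $\sigma_z$. The *output* $O$ consists of all pairs $(\sigma_z,N_z)$ together with the configuration outside the blocks. In these coordinates, adding a charge to a block and then removing one restores the output exactly.

For $z\ne z'$, let $g$ lower $N_z$ and raise $N_{z'}$ by one, keeping the rest of $O$ fixed. Given $\eta$, each of the $N_z!(k-N_z)!$ compatible lists $\sigma_z$ is equally likely. Counting lists gives

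$$F(z,z'):=\sum_O\sqrt{\mathbb P(O)\mathbb P(gO)}=\sum_{\eta,x,y}\sqrt{\frac{P_{t_*}(\eta)}{\alpha}\,\frac{P_{t_*}(\eta^{xy})}{\alpha'}}. \tag{7}$$

The sum is over occupied $x\in B_z$ and empty $y\in B_{z'}$. The numbers $\alpha=N_z(k-N_{z'})$ and $\alpha'=(k-N_z+1)(N_{z'}+1)$ count forward and backward moves.

By (7), some pair of sites in $B_z\times B_{z'}$ has $C^{(1)}\ge F/k^2$ at time $t_*$. Let $x,y$ be any distinct sites within $2\ell$ of $B_z,B_{z'}$ respectively. Since $1\le t-t_*\le t$, the worldlines from that pair end at $x,y$ with probability bounded below in terms of $t$ alone. Hence (3) gives

$$C^{(1)}(x,y;t)\ge c_t\,F(z,z'). \tag{8}$$

Let $\mathcal H$ be the $L^2$ space of all marks and keys. The constant function $\Omega=1$ is a product vector, and we write $\langle X\rangle=\langle\Omega,X\Omega\rangle$. Let $\Pi_O$ be multiplication by the indicator of output $O$. We say that $X$ *transports from $z$ to $z'$* if $\Pi_{O'}X\Pi_O=0$ unless $O'=gO$. Adjoints transport backwards. A product of transports along the steps of a path, taken in any order, transports between its endpoints.

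**Lemma 3.** If $X$ transports from $z$ to $z'$, then

$$|\langle X\rangle|\le F\,\|X\|,\qquad |\langle X\rangle|^2\le F\,\|X\Omega\|\,\|X^\dagger\Omega\|.$$

*Proof.* Write $\langle X\rangle=\sum_O\langle\Pi_{gO}\Omega,X\Pi_O\Omega\rangle$. The first bound is immediate. Each term is also at most $\sqrt{\mathbb P(gO)}\,\|\Pi_{gO}X\Omega\|$ and at most $\sqrt{\mathbb P(O)}\,\|\Pi_OX^\dagger\Omega\|$. Take the geometric mean of these and apply Cauchy–Schwarz twice. ∎

**Proposition 4.** For each edge $e=(z,z')$ of the block lattice there is a contraction $V_e$ that transports from $z$ to $z'$, acts only on marks and keys inside $Q^+$, and satisfies

$$\langle V_e\rangle\ge1-\delta,\qquad\delta=\tilde O(T^{-d/2}).$$

*Proof.* Let $\mathcal G$ be the event that no worldline visits both $Q_0$ and the boundary sites of $Q^+$. Its complement has negligible probability. Any such worldline contains a segment running from one set to the other without visiting either in between. Thus $\mathcal G$ depends only on marks that are inside $Q^+$ but not inside $Q_0$.

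Hide the marks inside $Q_0$ and the keys of $B_z\cup B_{z'}$, and fix all other variables. Worldlines that avoid $Q_0$ are then known. Let $Y$ consist of $\sigma_z$, $\sigma_{z'}$ and the final occupations at the ends of the other worldlines. With the revealed variables fixed, $Y$ and $O$ determine each other. On $\mathcal G$, $Y$ is a function of the variables inside $Q^+$.

Let $\phi_Y$ be the normalized indicator of a value of $Y$, as a function of the hidden variables. Set it to zero for impossible values. For each value of the revealed variables, define

$$V_e=\mathbf 1_{\mathcal G}\sum_Y|\phi_{gY}\rangle\langle\phi_Y|.$$

This is a local contraction, and it transports exactly. Up to a negligible error, $\langle V_e\rangle$ is the average of (7) with $P_{t_*}$ replaced by the conditional law $\mu$.

Put $a=\mu(\eta)/\alpha$ and $a'=\mu(\eta^{xy})/\alpha'$. Keep only the terms in which both block charges lie within $\nu(1-\nu)k/2$ of $\nu k$. By (2) and Chebyshev's inequality, $\mathbb E\sum a$ and $\mathbb E\sum a'$ are at least $1-K/k$. On these terms $\alpha,\alpha'\ge ck^2$ and $\alpha'-\alpha=(k+1)(N_{z'}-N_z+1)$, so

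$$(\sqrt a-\sqrt{a'})^2\le\frac K{k^2}\Big(\sqrt{\mu(\eta)}-\sqrt{\mu(\eta^{xy})}\Big)^2+\frac K{k^4}\,\mu(\eta)\,(N_{z'}-N_z+1)^2.$$

Using $2\sqrt{aa'}=a+a'-(\sqrt a-\sqrt{a'})^2$ and (2), we obtain

$$1-\langle V_e\rangle\le\frac Kk+\frac K{k^2}\sum_{x,y\in Q_J}D_{xy}.$$

By (5) and Proposition 2, this is $\tilde O(T^{-d/2})$. ∎

Nearby $V_e$ do not commute. The next lemma, proved in Appendix A, controls their products.

**Lemma 5.** Let contractions $Z_i$ be indexed by a finite graph of bounded degree. Suppose that disjoint, nonadjacent index sets generate commuting $*$-algebras across which $\langle\cdot\rangle$ factorizes. Order the $Z_i$ in a bounded number of layers, with no two adjacent indices in one layer. If all $|\langle Z_i\rangle|\ge1-\delta$ and $\delta$ is small enough, then inserting one factor into any subproduct multiplies $|\langle\prod Z_i\rangle|$ by a number in $[1-K\delta,1+K\delta]$. The constants depend only on the degree and the number of layers.

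### D. 1d results

From now on $R=|z-z'|$. Multiply the $R$ operators $V_e$ between $z$ and $z'$, arranged in layers of disjoint support. Lemmas 3 and 5 give $F\ge(1-K\delta)^R$. In (8) we may take $R\le r/\ell+1$. Since $\delta/\ell=\tilde O(1/T)$, this proves the lower bound in (b).

### E. Results for $d\ge3$

A single path loses a constant factor per step, so we average over many paths. Relabel the axes so that the first coordinate of $z'-z$ equals $R$. For $s=0,\dots,R$, let $\gamma(s)$ be the lattice point nearest to

$$z+\frac sR(z'-z)+\sum_I\xi_I\,|I|^{-1/4}\operatorname{dist}(s,I^c).$$

Here $I$ runs over the intervals $[i2^m,(i+2)2^m]\subset[0,R]$ with integers $i,m\ge0$. The $\xi_I$ are independent and uniform on $[-1,1]^2$ in the second and third coordinates. Since $\sum_m2^{-m/4}<\infty$, consecutive points can be joined by segments of bounded length.

For two independent paths, call $s$ a *meeting* if $|\gamma(s)-\gamma'(s)|\le K_1$. Choose $K_1$ so large that otherwise the operators on segment $s$ of $\gamma$ overlap none of those on $\gamma'$.

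Let $s<s'$ and $h=\min(s'-s,R-s')\ge8$. Some interval $I\subset(s,R)$ of length comparable to $h$ contains $s'$ in its middle half. Its variable $\xi_I$ does not affect $\gamma$ up to $s$, and it spreads $\gamma(s')$ over a square of side $ch^{3/4}$. Given all other variables, $s'$ is thus a meeting with probability at most $K(1+h)^{-3/2}$. This bound holds trivially for $h<8$, and its sum over $s'$ is bounded. The number $N$ of meetings therefore satisfies

$$\mathbb E(1+K\delta)^N=\sum_m(K\delta)^m\sum_{s_1<\dots<s_m}\mathbb P(\text{all }s_i\text{ are meetings})\le1+K'\delta. \tag{9}$$

Let $W_\gamma$ be the layered product of the $V_e$ or $V_e^\dagger$ along $\gamma$. Apply Lemma 5 to delete the meeting segments of $\gamma$, factorize, and reinsert them. This gives

$$|\langle W_{\gamma'}^\dagger W_\gamma\rangle|\le(1+K\delta)^N|\langle W_\gamma\rangle|\,|\langle W_{\gamma'}\rangle|,$$

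and likewise for $W_{\gamma'}W_\gamma^\dagger$. Hence $X=\mathbb E_\gamma[W_\gamma/\langle W_\gamma\rangle]$ has $\langle X\rangle=1$, and by (9) both $\|X\Omega\|^2$ and $\|X^\dagger\Omega\|^2$ are at most $1+K\delta$. Lemma 3 yields $F\ge1-K\delta$ for every $R$.

It remains to pass from blocks to sites. The ratio $\sqrt{\alpha\alpha'}/k^2$ differs from $\nu(1-\nu)$ by at most $K(|N_z-\nu k|+|N_{z'}-\nu k|+1)/k$. Equations (7) and (2), with Cauchy–Schwarz, give

$$k^{-2}\sum_{x\in B_z,\,y\in B_{z'}}C^{(1)}(x,y;t_*)\ge\nu(1-\nu)F-Kk^{-1/2}.$$

Now hide all marks. Then $D_e$ is periodic, so Proposition 2 gives $D_e=\tilde O(T^{-1-d/2})$ on every bond. Since $C^{(1)}=\langle\sqrt P|S_x^-S_y^+|\sqrt P\rangle$, exchanging the labels $x,x'$ changes it by at most $2\sqrt{D_{xx'}}$. For $|x-x'|\le K\ell$ this is $\tilde O(T^{-d/4})$. Every pair of sites therefore has $C^{(1)}\ge\nu(1-\nu)-\tilde O(T^{-d/4})$ at time $t_*$.

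Finally, (3) carries this bound to time $t$, because the two worldlines move farther than $t$ with negligible probability. This proves (d).

### F. 2d results

In the plane, paths meet too often for (9) to hold. Instead we measure the phases of all the $V_e$ and process the outcomes classically.

Let $c_m\propto\sin(\pi m/(M+1))$ for $1\le m\le M$, with $\sum c_m^2=1$. For $\theta\in\mathbb R/\mathbb Z$ define

$$G_e(\theta)=\sum_mc_me^{-2\pi im\theta}V_e^m,\qquad f(\theta)=\sum_mc_me^{-2\pi im\theta}.$$

Since $\int G_e^\dagger G_e\,d\theta\le1$, the map

$$\mathcal J_e\psi=G_e(\theta)\psi\otimes|0\rangle+\Big(1-\int G_e^\dagger G_e\,d\theta'\Big)^{1/2}\psi\otimes|1\rangle$$

is an isometry into $\mathcal H\otimes L^2(\mathbb R/\mathbb Z)\otimes\mathbb C^2$. Apply all the $\mathcal J_e$ in a bounded number of layers of disjoint support. Call the resulting isometry $\mathcal J$, and read off the angles $\theta_e$.

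This is a bounded-depth circuit acting on the product vector $\Omega$. Sets of outcomes separated by more than some constant distance $D$ are therefore independent.

The outcomes are also small. Dilating $V_e$ to a unitary (Sz.-Nagy) and using the triangle inequality gives $\operatorname{Re}\langle V_e^m\rangle\ge1-m^2\delta$. Hence

$$\|\mathcal J_e\Omega-\Omega\otimes f\otimes|0\rangle\|^2\le2M^2\delta.$$

Only boundedly many isometries influence a given $\theta_e$. Moreover, $\int|e^{2\pi i\theta}-1|^2|f|^2d\theta=\sum_m(c_{m+1}-c_m)^2\le K/M^2$. Choosing $M\simeq\delta^{-1/4}$ gives

$$\mathbb E|e^{2\pi i\theta_e}-1|^2\le K(M^{-2}+M^2\delta)\le\varepsilon:=T^{-1/2}(\log T)^K. \tag{10}$$

Suppose a function $X(\theta)$ has $|X|\le1$ and is gauge covariant:

$$X(\theta+\nabla\varphi)=e^{2\pi i(\varphi_{z'}-\varphi_z)}X(\theta)\quad\text{for all }\varphi. \tag{11}$$

Then $W=\mathcal J^\dagger X\mathcal J$ is a contraction with $\langle W\rangle=\mathbb EX$. It preserves every part of the output except the block charges. Conjugation by $\exp(2\pi i\sum_u\varphi_uN_u)$ sends $G_e(\theta_e)$ to $G_e(\theta_e-\nabla_e\varphi)$ and fixes the second branch of $\mathcal J_e$. It therefore multiplies $W$ by the phase in (11). So $W$ transports from $z$ to $z'$, and Lemma 3 gives $F\ge|\mathbb EX|$.

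Appendix B constructs a suitable $X$.

**Lemma 6.** Let $\theta_e\in\mathbb R/\mathbb Z$ be random variables on the edges of $\mathbb Z^2$. Suppose sets at distance greater than $D$ are independent and $\mathbb E|e^{2\pi i\theta_e}-1|^2\le\varepsilon$. For every $a\in(0,1)$ and all $\varepsilon\le\varepsilon_0(a,D)$, there is an $X$ with $|X|=1$ that satisfies (11), depends only on edges within $K(R+\varepsilon^{-1/50})$ of $z$, and has

$$|\mathbb EX|\ge\tfrac12R^{-\varepsilon^a}.$$

The required blocks fit in the torus when $L\ge K(r+t)$, and we set $\theta_e=0$ elsewhere. Since $a<1$ is arbitrary, (8) and (10) give the lower bound in (c). This completes the proof of Theorem 1. ∎

## IV. Decohered rotor model

For the rotor model of Ref. [1], a correlation inequality is enough. Its occupations have law $P_t(\mathbf m)=P_t(\mathbf 0)\langle\cos\mathbf m\cdot\phi\rangle_{XY}$, where the XY model is at inverse temperature $t$. Let $\mathbf d$ be the unit dipole on $x,y$, and let $G=\langle\cos(\phi_x-\phi_y)\rangle_{XY}$.

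Ginibre's inequality [17] states that $\cos\mathbf m\cdot\phi$ and $\cos\mathbf d\cdot\phi$ have nonnegative covariance. Equivalently, $P_t(\mathbf m+\mathbf d)+P_t(\mathbf m-\mathbf d)\ge2G\,P_t(\mathbf m)$. Therefore

$$C^{(1)}=\tfrac12\sum_{\mathbf m}\sqrt{P_t(\mathbf m)}\Big(\sqrt{P_t(\mathbf m+\mathbf d)}+\sqrt{P_t(\mathbf m-\mathbf d)}\Big)\ge\sqrt{G/2}.$$

The rotor model is thus ordered whenever the XY model is. At large finite $t$, this gives a power-law lower bound in $d=2$ [13] and long-range order in $d\ge3$ [18].

## V. Summary, discussion and outlook

We have proved that the decohered spin-1/2 model has a finite-time SW-SSB transition in every $d\ge2$, and that its one-dimensional decay length is linear in time up to logarithms. The proof also explains why this order outruns diffusion. Moving a charge across a diffusive length costs only $\tilde O(t^{-d/2})$ in fidelity, and the move can be made locally. These small costs add in series in $d=1$ and are averaged over parallel routes in higher dimensions.

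Several predictions of Ref. [1] remain unproved. We do not identify the universality class of the transition, and we do not show exponential decay for every $t<t_c$. Our constants give no useful estimate of $t_c$. In $d=2$ our bound on the exponent is $t^{-1/2+o(1)}$, whereas order $1/t$ is expected; the loss occurs in the measurement step (10). Finally, the argument uses classical worldlines, so dynamics with a coherent Hamiltonian would need a new version of Proposition 4.

## Appendix A: Products of local operators

We prove Lemma 5. Multiply each $Z_i$ by a phase so that $\langle Z_i\rangle>0$, and set $Y_i=Z_i-1$. Then

$$\|Y_i\|\le2,\qquad|\langle Y_i\rangle|\le\delta,\qquad\|Y_i\Omega\|^2,\ \|Y_i^\dagger\Omega\|^2\le2\delta.$$

For a set $\Gamma$ of $n$ indices, let $w(\Gamma)=\langle\prod_{i\in\Gamma}Y_i\rangle$. Letting the two outermost factors act on $\Omega$ shows that $|w(\Gamma)|\le2^n\delta$.

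For a second bound, consider the indices of $\Gamma$ that have no neighbor in $\Gamma$ acting earlier. They are pairwise nonadjacent. Every index of $\Gamma$ is within bounded graph distance of one of them, so there are at least $cn$ of them. Commuting them to the right and factorizing gives $|w(\Gamma)|\le2^n(2\delta)^{cn/2}$.

Let $\Xi(S)=\langle\prod_{i\in S}Z_i\rangle$. For $i\notin S$, expand in the $Y$'s and group terms by the connected component $\Gamma\subset S\cup\{i\}$ containing $i$:

$$\Xi(S\cup\{i\})-\Xi(S)=\sum_\Gamma w(\Gamma)\,\Xi(S\setminus\bar\Gamma).$$

Here $\bar\Gamma$ is $\Gamma$ together with its neighbors. By induction on $|S|$, each deletion changes $|\Xi|$ by a factor of at most 2, so $|\Xi(S\setminus\bar\Gamma)|\le K^n|\Xi(S)|$. At most $K^n$ connected sets of size $n$ contain $i$. For small $\delta$ it follows that

$$\left|\frac{\Xi(S\cup\{i\})}{\Xi(S)}-1\right|\le\sum_{n\ge1}K^n\min(\delta,\delta^{cn})\le K'\delta\le\tfrac12,$$

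which closes the induction. ∎

## Appendix B: Decoding vortices in 2d

We prove Lemma 6. Constants may depend on $D$. Let $n_e\in[-\frac12,\frac12)$ represent $\theta_e$ on positively oriented edges, so that $\mathbb En_e^2\le\varepsilon/16$. A gauge-invariant decoder sees the plaquette flux $\operatorname{curl}n$ only modulo 1. We first recover a real-valued flux, up to local neutral errors, and then use it to build $X$.

Fix $\beta\ge50$ with $1-44/\beta\ge a$. Set $\lambda_0=(16\varepsilon)^{-1/\beta}$ and $\lambda_{j+1}=\lambda_j^{3/2}$. We take $\varepsilon$ small, so $\lambda_0$ is large. A field has *range* $\lambda$ if each of its values depends only on $\theta$ within distance $\lambda$.

### 1. Recovering the flux

We construct gauge-invariant plaquette fields $\Phi_j$ and edge fields $n_j$. Only $\Phi_j$ is available to the decoder, while $n_j$ is used in the analysis. The residual vorticity is $v_j=\Phi_j-\operatorname{curl}n_j$. We maintain the following properties.

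- **(i)** The fields $n_j-n$ and $v_j$ are integer-valued, and $\Phi_j,n_j,v_j$ have range $\lambda_j$.
- **(ii)** $|\Phi_j|,|n_j|\le\lambda_j^{12}$.
- **(iii)** $\mathbb P(v_j(p)\ne0)\le\lambda_j^{-\beta}$ for each plaquette $p$.
- **(iv)** $\operatorname{Var}(g\cdot n_j)\le s_j^2\|g\|_2^2$ for every finitely supported edge field $g$, where $s_0^2=K\varepsilon$ and $s_{j+1}=s_j+\lambda_j^{21-\beta/2}$.

In particular, $s_j\le s:=K\lambda_0^{21-\beta/2}$ for all $j$.

Start with $n_0=n$, and let $\Phi_0\in[-\frac12,\frac12)$ represent $\operatorname{curl}\theta$. Then $v_0(p)\ne0$ requires $|n_e|\ge1/8$ on an adjacent edge, which has probability at most $16\varepsilon$. The other properties are immediate.

*Tests.* For the inductive step write $\lambda=\lambda_j$. Let $a_i=10\cdot4^i\lambda$ for $i=1,\dots,m$, where $m$ is maximal subject to $h:=3a_m\le\lambda^{5/4}$. Then $m\ge c\log\lambda$. Let $u_{p,i}$ equal 1 within distance $a_i$ of $p$, vanish beyond $2a_i$, and interpolate linearly in between. The $i$th *vote* at $p$ is the integer nearest to

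$$u_{p,i}\cdot(\Phi_j-\operatorname{curl}\mathbb En_j)=u_{p,i}\cdot v_j+\zeta_{p,i},\qquad\zeta_{p,i}=(\operatorname{curl}^*u_{p,i})\cdot(n_j-\mathbb En_j).$$

In two dimensions $\|\operatorname{curl}^*u_{p,i}\|_2\le K$. For fixed $p$ the $\zeta_{p,i}$ depend on well-separated annuli, so they are independent. Call $p$ *noisy* if more than $m/4$ of them have modulus at least $1/2$. By (iv), for small $\varepsilon$,

$$\mathbb P(p\text{ noisy})\le2^m(Ks^2)^{m/4}\le\lambda^{-3\beta}.$$

*Update.* Let $q(p)$ be the value receiving more than half of the votes, or zero if there is none. Set $\hat v(p)=q(p)$ if $p$ is lexicographically first among the plaquettes within $4h$ of it that have $q\ne0$. Otherwise set $\hat v(p)=0$. Define $\Phi_{j+1}=\Phi_j-\hat v$.

Let $\tilde v=v_j-\hat v$, and group its support into clusters by linking plaquettes at distance at most $4h$. Call a cluster *removable* if it has zero total charge and diameter at most $4h$. In each removable cluster, pair the unit charges by dual paths inside its bounding rectangle, following a fixed rule. This gives an integer edge field whose curl is $\tilde v$ restricted to the cluster. Let $\kappa$ be the sum of these fields, and set $n_{j+1}=n_j+\kappa$. Then $v_{j+1}$ is $\tilde v$ with the removable clusters deleted.

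The new fields have range at most $20h\le\lambda^{3/2}$ and size at most $Kh^4\lambda^{12}\le\lambda^{18}$. This proves (i) and (ii).

*Proof of (iii).* Fix $p_0$. Suppose that within $20h$ of $p_0$ no plaquette is noisy, and that the support $S$ of $v_j$ there has diameter at most $3\lambda$. Values of $v_j$ more than $3\lambda$ apart are independent, so this fails with probability at most

$$Kh^2\lambda^{-3\beta}+Kh^4\lambda^{-2\beta}\le\lambda^{-3\beta/2}.$$

We show that otherwise $v_{j+1}(p_0)=0$. Let $q_0$ be the total charge on $S$, and let $p$ lie within $19h$ of $p_0$. The distances from $p$ to $S$ span an interval of length at most $3\lambda$, which meets at most one $[a_i,2a_i]$. Hence at least $3m/4-1>m/2$ votes lie in $\{0,q_0\}$, and so $q(p)\in\{0,q_0\}$. Similarly, $q(p)=q_0$ on $S$, and $q(p)=0$ at distance $h$ or more from $S$.

If $\tilde v(p_0)=0$ there is nothing to prove. Otherwise $p_0$ is within $h$ of $S$. Within $15h$ of $p_0$, the field $\hat v$ then vanishes if $q_0=0$, and otherwise consists of a single charge $q_0$ within $h$ of $S$. In either case $p_0$ belongs to a neutral cluster of diameter at most $3h$, which is removed.

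*Proof of (iv).* A change of $\Phi_j$ or $n_j$ at a given place requires $v_j\ne0$ or a noisy plaquette within $6h$ of it. Thus

$$\mathbb P(\text{change})\le Kh^2\lambda^{-\beta}\le\lambda^{3-\beta}. \tag{B1}$$

Since $\kappa$ has range $\lambda^{3/2}$ and size at most $\lambda^{18}$,

$$\operatorname{Var}(g\cdot\kappa)\le K\lambda^3\lambda^{36}h^2\lambda^{-\beta}\|g\|_2^2\le\lambda^{42-\beta}\|g\|_2^2.$$

The triangle inequality for standard deviations gives (iv).

### 2. The estimator

Let $\varrho$ denote the distance to $\{z,z'\}$. Choose a unit flow $I$ from $z$ to $z'$ that is supported within $KR$ of $z$ and obeys $|I_e|\le K/(1+\varrho_e)$. To build it, spread the unit mass uniformly over squares of side $1,2,4,\dots$ with a corner at $z$, moving mass horizontally and then vertically at each doubling. When the side reaches order $R$, translate the square to $z'$ and reverse the procedure.

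Let $\gamma$ be the unit flow along a shortest path from $z$ to $z'$. The difference $\gamma-I$ has no divergence, so $\gamma-I=\operatorname{curl}^*u$ for a plaquette field $u$ supported within $KR$ of $z$.

At each edge or plaquette, use the largest level $j$ with $\lambda_j\le\varrho/10$, or level 0 if there is none. Call the resulting fields $\bar\Phi$ and $\bar n$, and put $\bar v=\bar\Phi-\operatorname{curl}\bar n$. Define

$$X=e^{2\pi i(\gamma\cdot\theta-u\cdot\bar\Phi)}=e^{2\pi i(I\cdot\bar n-u\cdot\bar v)}.$$

The first form shows that $X$ satisfies (11) and has the required range. The second follows from $\bar n\equiv\theta\pmod1$.

Divide the plane into shells $A_0=\{\varrho<20\lambda_0\}$ and $A_i=\{10\cdot2^i\lambda_0\le\varrho<20\cdot2^i\lambda_0\}$ for $i\ge1$. Up to a deterministic phase, $X$ is the product of at most $K+\log_2R$ factors

$$Z_i=\exp2\pi i\big[(I\mathbf 1_{A_i})\cdot(\bar n-\mathbb E\bar n)-(u\mathbf 1_{A_i})\cdot\bar v\big].$$

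By the choice of levels, nonconsecutive shells depend on sets of edges more than $D$ apart. Lemma 5 therefore applies to the $Z_i$, viewed as multiplication operators.

In a shell and on its adjacent edges, at most two consecutive levels occur. If $j$ is the lower one, the shell has at most $K\lambda_j^3$ plaquettes. By (iii) and (B1), $\bar v$ vanishes on the whole shell except with probability $K\lambda_0^{6-\beta}$. Also $\|I\mathbf 1_{A_i}\|_2^2\le K\log\lambda_0$, so by (iv) the centered term in $Z_i$ has variance at most $Ks^2\log\lambda_0$. Thus

$$1-\operatorname{Re}\mathbb EZ_i\le Ks^2\log\lambda_0+K\lambda_0^{6-\beta}\le\lambda_0^{43-\beta}.$$

Lemma 5 now gives

$$|\mathbb EX|\ge\big(1-K\lambda_0^{43-\beta}\big)^{K+\log_2R}\ge\tfrac12R^{-\varepsilon^a}$$

for small $\varepsilon$. ∎
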